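# Stable vector vortex solitons of arbitrary charges in a cold atomic gas with a Bessel lattice

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the coupled envelope equations for slow-light beams in a tripod or multipod gas with a Bessel lattice of large depth $m$. For a defocusing Kerr response, we prove that vector vortex solitons with any number of components and any topological charges up to a constant times $m^{1/3}$ are nonlinearly stable over an infinite distance. The exponent is optimal for energetic stability, and the sharp boundary in the space of charges is given by a coupled Painlevé II problem. For a focusing response, we obtain the sharp stability threshold in power for every charge.

## I. INTRODUCTION

Bright vortex beams in a Kerr medium tend to split under azimuthal perturbations. A Bessel lattice (BL) can suppress the splitting. Kartashov, Vysloukh and Torner [1] found numerically that scalar vortices are stable in a defocusing BL, and that higher charges need deeper lattices. All the focusing vortices they examined were unstable. Among composite solitons in a focusing BL, they found only the charge pair $(1,0)$ to be stable [2]. Chen et al. [3] proposed a tripod gas under electromagnetically induced transparency (EIT) as a host for this pair, supporting its stability by simulations and the Vakhitov–Kolokolov (VK) criterion. Later numerical work reached higher charges with competing nonlinearities or azimuthally modulated lattices [4,5].

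Related questions arise for annular condensates. Dubessy et al. [6] used Anglin's surface-mode model [7] to predict the maximal circulation of a *single* component, and checked it numerically. Mixtures [8] and attractive gases [9] have been analyzed on a one-dimensional circle. Rigorous results include stable currents of fixed degree in bounded domains [10] and the edge structure of vortex-free ground states [11]. To our knowledge, neither a stability proof for BL vortices nor a charge–depth law for vector solitons is available.

We obtain three results for deep lattices.

1. In a defocusing gas, every combination of charges up to order $m^{1/3}$ gives a nonlinearly stable soliton (Theorem 1).
2. We determine the sharp boundary of energetic stability for any number of components (Theorem 2). For one component this proves the prediction of [6]. For two components that prediction can be too large by an arbitrary factor.
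3. In a focusing gas, vortices of every charge are linearly stable below an explicit power and unstable above it, although the VK condition holds on both sides (Theorem 3).

Section II introduces the model. Section III contains the estimates, Sec. IV the stability theorems, and Sec. V a summary.

## II. MODEL

Neglecting absorption and the time derivative, we consider $K$ envelopes obeying

$$i\partial_z u_j=-\tfrac12\Delta u_j-mVu_j+\Pi^2r^2u_j+\sum_l g_{jl}|u_l|^2u_j,\qquad V=J_n(2r),\quad n\ge1. \tag{1}$$

The parabolic guide, which also appears in [3], is absent ($\Pi=0$) except in Theorem 3.

In [3] the signal $u_2$ is too weak to act on the probe $u_1$, so $K=2$ and $g_{12}=g_{22}=0$. We call this the *one-way model*. Otherwise we keep the back-action and take $g$ symmetric. For $K=2$, cross coefficients of equal sign can always be symmetrized by rescaling $u_2$. Then the powers $N_j=\int|u_j|^2$ and the energy

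$$E=\int\sum_j\Big[\tfrac12|\nabla u_j|^2+(\Pi^2r^2-mV)|u_j|^2\Big]+\tfrac12\int\sum_{j,l}g_{jl}|u_j|^2|u_l|^2$$

are conserved. Equation (1) is locally well posed in the energy space [12], which is $H^1(\mathbb R^2)$, with $ru\in L^2$ added if $\Pi>0$. In the latter case the total angular momentum $L$ is also defined and conserved.

A *soliton with charges* $S_j\in\mathbb Z$ is a finite-energy solution $u_j=f_j(r)e^{iS_j\theta-i\mu_jz}$ with $f_j>0$ for $r>0$. It is a critical point of

$$F=E-\sum_j(\mu_j-\Omega S_j)N_j-\Omega L,$$

where $\Omega=0$ unless stated otherwise. Write $F(u+w)=F(u)+Q(w)+O(\|w\|^3)$ in the energy norm, and let

$$\mathcal T=\Big\{w:\ \int\bar u_jw_j=0\text{ for all }j\Big\}.$$

We call the soliton *energetically stable* if $Q\ge c\|w\|^2$ on $\mathcal T$ for some $c>0$. The following principle is standard [13].

**Lemma 1.** An energetically stable soliton is orbitally stable. That is, any solution starting at a small distance $\epsilon$ from the set $\{(e^{i\vartheta_j}u_j)_j\}$ exists for all $z$ and stays within $C\epsilon$ of that set. If instead $\Omega=0$ and $Q$ takes a negative value on $\mathcal T$, the soliton is not a local minimizer of $E$ at fixed powers.

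*Proof.* Add $M\sum_j(N_j-N_j(u))^2$ to $F$. For large $M$, the second variation is coercive on $\{\operatorname{Im}\int\bar u_jw_j=0\}$, and these conditions can be met by choosing the phases. The new conserved functional therefore controls the squared distance to the set, and continuity in $z$ gives the first claim. For the second, normalize $u+\epsilon w$ to the original powers. This changes $E$ by $\epsilon^2Q(w)+O(\epsilon^3)$. ∎

## III. PROFILES AND PERTURBATIONS IN A DEFOCUSING GAS

In this section and in Secs. IV A and IV B we assume

$$g_{jj}>0,\qquad \gamma_{jl}:=g_{jl}/g_{ll}\ge0,\qquad \kappa:=\max_j\sum_{l\ne j}\gamma_{jl}<1 .$$

For two beams this means $0\le g_{12}<\min(g_{11},g_{22})$. The off-diagonal part of $\gamma$ has spectral radius at most $\kappa$, so $g\ge(1-\kappa)\operatorname{diag}(g_{jj})$.

Fix a level $0<h<\max V$ at which all roots $r_1<\dots<r_*$ of $V=h$ are simple, and set $\mu_j=-mh$. The light then fills the one or several rings where $V>h$. Put $\lambda=m^{1/3}$ and $|S|=\max_j|S_j|$. The constants $c,C>0$ do not depend on $m$, which is large.

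### A. Intensity profiles

Define

$$I_j=g_{jj}f_j^2,\qquad A_j=m(V-h)-\frac{S_j^2}{2r^2},\qquad W_j=A_j-\sum_{l\ne j}\gamma_{jl}I_l,\qquad U_j=I_j-W_j .$$

The stationary equations read $\frac12\Delta f_j=U_jf_j$. Since $\kappa<1$, the contraction principle gives unique solutions $t(r)$ and $\rho$ of

$$t_j=(\widetilde W_j)_+,\quad \widetilde W_j:=A_j-\sum_{l\ne j}\gamma_{jl}t_l,\qquad\qquad \rho_j+\sum_{l\ne j}\gamma_{jl}\rho_l=1 .$$

Here $1-\kappa\le\rho_j\le1$, the vector $t$ depends on $A$ in a Lipschitz way, and $t=0$ outside $(r_1,r_*)$.

**Lemma 2.** Every soliton satisfies $|S|^2\le Cm$ and $|I_j-t_j|\le C\lambda^2$. If $|S|=O(\lambda)$, then uniformly in $r$

$$I_j=\rho_j\,m(V-h)_++O(\lambda^2),\qquad U_j=m(h-V)_++\frac{S_j^2}{2r^2}+O(\lambda^2). \tag{2}$$

*Proof.* Testing the equation with $f_j$ shows that $W_j>0$ somewhere. Since $W_j\le A_j$, this point lies in $(r_1,r_*)$, and $S_j^2\le Cm$. Consequently $t$ has Lipschitz constant $Cm$, and so do $A_j$ and $\widetilde W_j$ on $r\ge r_1/2$.

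We claim that for any disk $B$ with center $x_0$ and radius $d$,

$$\inf_BW_j-3/d^2\ \le\ I_j(x_0)\ \le\ \big(\sup_BW_j\big)_++6/d^2. \tag{3}$$

For the upper bound we use a Keller–Osserman barrier [14]. Let $M=(\sup_BW_j)_+$. Wherever $I_j>M$, we have $\Delta I_j\ge4I_j(I_j-W_j)\ge4(I_j-M)^2$. The function $y=6d^2/(d^2-|x-x_0|^2)^2$ satisfies $\Delta y\le4y^2$ and diverges on $\partial B$. Hence $I_j-M-y$ has no positive maximum.

For the lower bound we may assume $\inf_BW_j>-\infty$, so that $f_j>0$ on $\bar B$. Let $\zeta$ be the Dirichlet ground state of $B$, normalized by $\zeta(x_0)=\max\zeta=1$. Its eigenvalue for $-\frac12\Delta$ is less than $3/d^2$. At a minimum point $x_1$ of $f_j/\zeta$, the equation gives $I_j(x_1)\ge\inf_BW_j-3/d^2$. Moreover, $f_j(x_0)\ge f_j(x_1)/\zeta(x_1)\ge f_j(x_1)$. This proves (3).

Let $\mathcal E=\max_j\sup|I_j-t_j|$, which is finite because the profiles are bounded. Then $|W_j-\widetilde W_j|\le\kappa\mathcal E$. Apply (3) with $d=1/\lambda$. Its lower bound is needed only where $t_j>0$, and there $B\subset\{r\ge r_1/2\}$. We obtain

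$$\mathcal E\le\kappa\mathcal E+Cm/\lambda+6\lambda^2,$$

so $\mathcal E\le C\lambda^2$. If $|S|=O(\lambda)$, then $A_j=m(V-h)+O(\lambda^2)$ for $r\ge r_1$. Hence $t_j=\rho_jm(V-h)_++O(\lambda^2)$, and (2) follows. ∎

### B. The second variation

Explicitly,

$$Q(w)=\sum_j\int\Big[\tfrac12|\nabla w_j|^2+\Big(m(h-V)+\sum_lg_{jl}f_l^2\Big)|w_j|^2\Big]+2\sum_{j,l}g_{jl}\int\operatorname{Re}(\bar u_jw_j)\operatorname{Re}(\bar u_lw_l). \tag{4}$$

Write $w_j=e^{iS_j\theta}(a_j+ib_j)$ with real $a_j,b_j$. If $w$ vanishes near the origin, or if $a,b$ are radial, then $Q=P+X$, where

$$P=P_+[a]+P_-[b],\qquad X=2\sum_jS_j\int\frac{a_j\,\partial_\theta b_j}{r^2},$$

$$P_-[b]=\sum_j\int\Big(\tfrac12|\nabla b_j|^2+U_jb_j^2\Big)=\tfrac12\sum_j\int f_j^2\Big|\nabla\frac{b_j}{f_j}\Big|^2,$$

$$P_+[a]=P_-[a]+2\sum_{j,l}g_{jl}\int f_jf_la_ja_l .$$

In particular, $P_+[b]\ge P_-[b]\ge\frac12\|r^{-1}\partial_\theta b\|_2^2$.

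**Lemma 3.** If $|S|=O(\lambda)$, then $P_+[a]\ge c\int(\lambda^2+m|V-h|)|a|^2$.

*Proof.* The bound on $g$ and (2) give

$$P_+[a]\ge2(1-\kappa)\sum_j\int I_ja_j^2,\qquad P_+[a]\ge\int(cm|V-h|-C\lambda^2)|a|^2. \tag{5}$$

Outside the windows $|r-r_i|\le T/\lambda$ we have $m|V-h|\ge cT\lambda^2$. Fix $T$ so large that the second weight in (5) is at least $c(\lambda^2+m|V-h|)$ there. By (2), we may also arrange that each window contains a point where $I_j\ge\lambda^2$.

On the doubled windows, $|U_j|\le C\lambda^2$. Harnack's inequality on the scale $1/\lambda$ therefore gives $I_j\ge c\lambda^2$ throughout each window. Adding a small multiple of the second inequality in (5) to the first proves the claim. ∎

**Lemma 4.** Fix $\eta>0$. Suppose that $|X|\le(1-\eta)P$ whenever $a,b$ have zero angular mean and vanish for $r<r_1/4$. Then, for large $m$, the soliton is energetically stable.

*Proof.* By rotational symmetry, $Q$ splits between radial $(a,b)$ and those of zero angular mean. On the radial part $X=0$, so $Q\ge0$, with equality only for $a=0$ and $b_j\propto f_j$.

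For the other part we use the localization formula [15]. If $\chi_0^2+\chi_1^2=1$, then

$$Q(w)=Q(\chi_0w)+Q(\chi_1w)-\tfrac12\int\big(|\nabla\chi_0|^2+|\nabla\chi_1|^2\big)|w|^2,$$

and the same holds for $P_-$.

First take radial cutoffs with transition in $r_1/2\le r\le3r_1/4$. Since $U_j\ge cm$ for $r\le3r_1/4$ and $P_-\ge0$,

$$cm\int_{r<r_1/2}|b|^2\le P_-[b]+C\int_{r<r_1}|b|^2\le CP_-[b].$$

The last step uses the zero angular mean. The same estimate holds for $a$.

Now take cutoffs with transition in $r_1/4\le r\le r_1/2$, with $\chi_0$ the inner one. Equation (4) gives $Q(\chi_0w)\ge cm\|\chi_0w\|_2^2$. Applying the hypothesis and the preceding estimate to $\chi_1w$, we find

$$Q(w)\ge(cm-C)\|\chi_0w\|_2^2+(\eta-C/m)\,P(\chi_1w)>0\qquad(w\neq0).$$

Thus $Q\ge0$, and its kernel consists of the $K$ phase rotations. Since $V$ and $f_j$ decay, the associated operator has essential spectrum $[mh,\infty)$. So $Q$ is coercive in $L^2$ on $\mathcal T$. Combining this with $Q\ge\frac12\|\nabla w\|_2^2-Cm\|w\|_2^2$ gives coercivity in $H^1$. ∎

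## IV. STABILITY OF VECTOR VORTEX SOLITONS

### A. Arbitrary charges

**Theorem 1.** There are positive constants $c_0,C_0,m_0$, depending only on $n,h,g$, such that for $m\ge m_0$:

(a) a soliton exists for every choice of charges with $|S|\le c_0m^{1/2}$;

(b) every soliton with $|S|\le c_0m^{1/3}$ is energetically, and hence orbitally, stable;

(c) no soliton with $|S|\ge C_0m^{1/3}$ is a local minimizer of the energy at fixed powers.

*Proof.* (a) Minimize $F$ over fields $f_j(r)e^{iS_j\theta}$. The functional is coercive, because $V<h/2$ outside a disk and the quartic term is positive definite. It is also weakly lower semicontinuous. So a minimizer with $f_j\ge0$ exists, and each component is either positive for $r>0$ or identically zero.

The upper bound in (3) gives $I_l\le m(V-h)_++C\lambda^2$. Hence $W_j\ge cm$ on a fixed annulus around the maximum of $V$, provided $c_0$ is small. If $f_j$ vanished, a small bump in this annulus would lower $F$. So all components are positive.

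(b) Let $w$ be as in Lemma 4. For small $c_0$, Lemma 3 gives

$$|X|\le\tfrac14\|r^{-1}\partial_\theta b\|_2^2+64\,r_1^{-2}|S|^2\|a\|_2^2\le\tfrac12P .$$

(c) Let $|S_j|=|S|$. We know that $W_j>0$ at some point of $(r_1,r_*)$, that $\widetilde W_j(r_1)\le0$, and that $|W_j-\widetilde W_j|\le C\lambda^2$. By continuity there is $r_0\in[r_1,r_*]$ with $|\widetilde W_j(r_0)|\le C\lambda^2$. Lemma 2 then gives $I_j+|U_j|\le C\lambda^2$ for $|r-r_0|\le1/\lambda$.

Take $w_j$ to be a real radial bump of width $1/\lambda$ in this interval, and let the other components vanish. Since $S_j\ne0$, we have $w\in\mathcal T$. By (4),

$$Q(w)\le\big(C\lambda^2-S_j^2/(8r_*^2)\big)\|w\|_2^2,$$

which is negative for large $C_0$. ∎

### B. The sharp boundary

Near the edge $r_i$, introduce

$$\delta_i=(2m|V'(r_i)|)^{-1/3},\qquad s=\pm\frac{r-r_i}{\delta_i},\qquad D_i=r_i\big(2|V'(r_i)|\big)^{1/3},$$

with the sign of $V'(r_i)$. The scaled flow velocity of component $j$ is $S_j\delta_i/r_i=S_j/(D_i\lambda)$. For $v\in\mathbb R^K$, consider the coupled Painlevé II problem

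$$Y_j''=\Big(\sum_lg_{jl}Y_l^2-s+v_j^2\Big)Y_j,\qquad Y_j>0,\qquad g_{jj}Y_j^2-\rho_js_+\in L^\infty(\mathbb R). \tag{6}$$

**Lemma 5.** Problem (6) has exactly one solution. If $S/(D_i\lambda)\to v$ as $m\to\infty$, then $\sqrt2\,\delta_if_j\to Y_j$ in $C^1_{\rm loc}$ in the variable $s$.

*Proof.* By (2) and the radial equations, the rescaled profiles are precompact in $C^1_{\rm loc}$. Every limit satisfies the equation and the last condition in (6). Its components are nonnegative and nontrivial, hence positive. By Theorem 1(a), every $v$ arises in this way, which proves existence.

For uniqueness we adapt the Brezis–Oswald argument [16]. Let $Y,Z$ be two solutions, and put $\phi_j=\ln(Y_j/Z_j)$ and $d_j=Y_j^2-Z_j^2$. The functions $d_j$ are bounded. Multiply $Y_j''/Y_j-Z_j''/Z_j=\sum_lg_{jl}d_l$ by $\chi^2d_j$, with $\chi$ a cutoff, and integrate by parts:

$$\int\chi^2\sum_{j,l}g_{jl}d_jd_l=-\sum_j\int\big[\chi^2(Y_j^2+Z_j^2)\phi_j'^2+2\chi\chi'\phi_j'd_j\big]\le\sum_j\int\frac{\chi'^2d_j^2}{Y_j^2+Z_j^2}\le C\int\chi'^2 .$$

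Dilating $\chi$ sends the right side to zero, so $d=0$. ∎

Using this solution, define

$$p_q(\alpha,\beta)=\int\Big\{\sum_j\Big[Y_j^2\Big(\frac{\alpha_j}{Y_j}\Big)'^{\,2}+Y_j^2\Big(\frac{\beta_j}{Y_j}\Big)'^{\,2}+q^2(\alpha_j^2+\beta_j^2)\Big]+2\sum_{j,l}g_{jl}Y_jY_l\alpha_j\alpha_l\Big\}ds,$$

$$\Lambda(v)=\sup\frac{4q\,\big|\sum_jv_j\int\alpha_j\beta_j\,ds\big|}{p_q(\alpha,\beta)}. \tag{7}$$

The supremum runs over $q>0$ and nonzero, real, compactly supported $H^1$ pairs $(\alpha,\beta)$. The function $\Lambda$ depends on the Kerr matrix $g$ but not on the lattice.

**Theorem 2.** Consider solitons with $m\to\infty$ and $S/m^{1/3}\to x\in\mathbb R^K$, and put $\Lambda_*=\max_i\Lambda(x/D_i)$. If $\Lambda_*<1$, they are energetically and orbitally stable for large $m$. If $\Lambda_*>1$, then for large $m$ they are not local minimizers of the energy at fixed powers.

*Proof.* Expand $a,b$ in angular harmonics. Both $P$ and $X$ split over pairs $a=\alpha(r)\cos k\theta$, $b=\beta(r)\sin k\theta$ with $k\ge1$, and their rotations. Dropping a common factor $\pi$,

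$$X=2k\sum_jS_j\int\alpha_j\beta_j\,\frac{dr}{r}.$$

Near $r_i$, pass to the variable $s$, multiply $\alpha,\beta$ by $(r_i/2\delta_i)^{1/2}$, and set $q_i=k\delta_i/r_i$. By Lemma 5, on bounded $s$-intervals the coefficients of $P$ converge uniformly to those of $p_{q_i}$. Those of $X$ converge to those of $4q_i\sum_jv_j\int\alpha_j\beta_j$, with $v=x/D_i$.

Suppose $\Lambda_*>1$. Choose an edge and a triple $(q,\alpha,\beta)$ whose quotient in (7) exceeds one, and fix the sign of $\beta$ so that the cross term is negative. Take $k$ to be the integer nearest $qr_i/\delta_i$. This gives $w\in\mathcal T$ with $Q(w)<0$ for large $m$.

Suppose $\Lambda_*<1$. By Lemma 4, it suffices to prove $\limsup|X|\le\Lambda_*$ along any sequence $(m,k,\alpha,\beta)$ with $P=1$ and support in $r\ge r_1/4$.

Outside the windows $|s|\le T$, Lemma 3 bounds the squared $L^2$ norm of $\alpha$ by $C/(T\lambda^2)$. Also $k\|\beta/r\|_2\le C$. So this region contributes at most $CT^{-1/2}$ to $X$.

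Inside the windows, we write $P$ through the quotients $\alpha_j/f_j$ and $\beta_j/f_j$, so that its integrand is nonnegative. The rescaled $\alpha$ is bounded in $H^1_{\rm loc}$, and $q_i\alpha$ and $q_i\beta$ are bounded in $L^2_{\rm loc}$. The ratios of the $q_i$ are fixed. Along a subsequence, one of three cases occurs.

- If $q_i\to\infty$, each window contributes $O(1/q_i)$.
- If $q_i\to0$, the derivative of $q_i\beta_j/(\sqrt2\,\delta_if_j)$ tends to zero in $L^2_{\rm loc}$. Hence $q_i\beta_j\to c_jY_j$ locally, for a constant $c_j$. Since $c_j^2\int_{-T}^TY_j^2\le1$ for every $T$, we get $c_j=0$. The contribution again vanishes.
- If the $q_i$ have finite positive limits, then $\alpha,\beta$ converge weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ at each edge. By lower semicontinuity, the limits satisfy $\sum_ip_{q_i}\le1$. They lie in $L^2(\mathbb R)$, so cutting them off shows that the bound (7) applies to them. As $T\to\infty$, their total contribution is at most $\Lambda_*$.

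Letting $T\to\infty$ completes the proof. ∎

For $K=1$, $g=1$ and $v=0$, the solution $Y$ of (6) is the rescaled Hastings–McLeod function [17]. Let $p^\sigma_q$ be the corresponding form with the term $2Y^2\alpha^2$ replaced by $2\sigma Y^2\alpha^2$, and define

$$v_c(\sigma)=\inf\frac{p_q^\sigma(\alpha,\beta)}{4q\,|\int\alpha\beta|}.$$

A single component has $\Lambda(v)=|v|/v_c(1)$, since $v$ only translates the profile. Theorems 1(b) and 2 together imply $v_c(1)>0$. This constant is Anglin's critical velocity. Its numerical value in our units is about $1$ [6,7], which we do not use.

**Corollary 1.** Let $K=2$, $g_{11}=g_{22}=1$ and $g_{12}=\gamma\in[0,1)$, and put $\sigma=(1-\gamma)/(1+\gamma)$. For charges $(S,\pm S)$, the boundary of energetic stability is

$$|S|=\big(v_c(\sigma)+o(1)\big)\,m^{1/3}\min_iD_i, \tag{8}$$

and

$$\sqrt\sigma\,v_c(1)\le v_c(\sigma)\le\min\{v_c(1),\,C\sigma^{1/3}\}.$$

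*Proof.* By uniqueness, $Y_1=Y_2=Y(s-v^2)/\sqrt{1+\gamma}$. The sign of $v_2$ is absorbed in $\beta_2$. In the normalized sums and differences of the two components, $p_q$ becomes $p_q^1\oplus p_q^\sigma$. As $p^\sigma_q\le p^1_q$, we get $v_c(\sigma)\le v_c(1)$ and $\Lambda=|v|/v_c(\sigma)$, which gives (8).

The lower bound follows from $p^\sigma_q(\alpha,\beta)\ge p^1_q(\sqrt\sigma\alpha,\beta)$. For the remaining upper bound, let $\sigma$ be small, and take $q=\sigma^{1/3}$ and $\alpha=\beta=Y(s)\chi(\sigma^{1/3}s)$, with $\chi$ supported in $(1,2)$. Then $p_q^\sigma\le C\sigma^{2/3}\int\alpha^2$. ∎

The limit is thus set by edge waves in which the two intensities oscillate out of phase. These have no counterpart in the single-component model, whose prediction is too large by an unbounded factor as $\gamma\to1$.

### C. A vortex probe with a weak signal

The next lemma places no restriction on the real coefficients $g_{12}=g_{21}$ and $g_{22}$.

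**Lemma 6.** Let a scalar soliton $fe^{iS\theta}$ be energetically stable for some $\Omega$, and let its radial amplitude linearization be invertible. Suppose that

$$H_s=-\tfrac12\Delta-mV+\Pi^2r^2+g_{12}f^2+i\Omega\partial_\theta$$

has a simple isolated ground state $\psi(r)e^{iS'\theta}$, with eigenvalue $e$. Then an energetically stable soliton with charges $(S,S')$ exists for every sufficiently small signal power $\epsilon$.

*Proof.* Put $f_2=\sqrt\epsilon\,\psi_\epsilon$ with $\|\psi_\epsilon\|_2=1$, and solve the radial equations for $(f_1,\psi_\epsilon,\mu_2)$ at fixed $\mu_1$. At $\epsilon=0$ their derivative is block triangular with invertible diagonal blocks, so the implicit function theorem applies. The profiles remain ground states of their radial operators and hence stay positive.

The second variation differs by $O(\sqrt\epsilon)\|w\|^2$ from the sum of the scalar form in $w_1$ and $\langle w_2,(H_s-e)w_2\rangle$. This sum is coercive on the limit of $\mathcal T$, so coercivity persists for small $\epsilon$. ∎

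**Corollary 2.** Let $g_{11}=1$, fix $\eta>0$, and let $m$ be large. For every charge with

$$|S|\le(1-\eta)\,v_c(1)\,m^{1/3}\min_iD_i,$$

the vortex probe forms an orbitally stable soliton of charges $(S,0)$ with a sufficiently weak unipolar signal.

*Proof.* Theorem 2 and Lemma 3 give the hypotheses on the probe, with $\Omega=0$. On an annulus where $0<V<h$, Eq. (2) gives $-mV+g_{12}f^2\le-cm$. So $H_s$ has a negative ground state, which is simple, positive and radial. ∎

### D. Focusing gas

Now let $g_{11}=-1$, the sign used in the energy functional of [3]. Let $R$ be the first maximum of $V$, which is its unique global maximum and is nondegenerate. Put

$$\omega=\sqrt{m|V''(R)|},\qquad N_c=\frac{(2\pi)^{3/2}}{4R\sqrt\omega}. \tag{9}$$

This is the power suggested by the circle model [9]. We show that it is the threshold of the full two-dimensional problem.

**Theorem 3.** Fix integers $S\ne0$ and $S'$, and numbers $\Pi\ge0$, $g_{21}$ and $\nu>0$. For large $m$, the one-way model has a soliton with charges $(S,S')$ and probe power $N=\nu N_c$. It satisfies the VK condition $dN/d\mu_1<0$. Moreover:

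(a) If $\nu<1$, it is linearly stable: finite-energy solutions of the linearized equations grow at most linearly in $L^2$.

(b) If $\nu>1$, it has an unstable mode whose growth rate tends to $\sqrt{\nu-1}/(2R^2)$.

(c) If $\nu<1$ and $\sqrt2\,\Pi>|S|/R^2$, the probe is orbitally stable. With back-action included, it forms an orbitally stable $(S,S)$ soliton with a sufficiently weak signal.

*Proof. Linear modes.* Let $H_j=-\frac12\Delta+j^2/(2r^2)-mV+\Pi^2r^2$ act on radial functions. Denote its lowest eigenvalue by $E_j$ and its normalized ground state by $\varphi_j>0$.

States of energy $-mV(R)+O(\omega)$ are precompact in the variable $y=\sqrt\omega(r-R)$, and the limiting form is that of the harmonic oscillator. The min–max principle gives the usual harmonic approximation [15]. For fixed $j$, we have $E_j=-mV(R)+O(\omega)$, the spectral gap above $E_j$ is at least $\omega/2$, and the rescaled $\varphi_j$ tends to the Gaussian $\propto e^{-y^2/2}$ in $L^2$.

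Let $H^0$ be the operator with $j=\Pi=0$, and $E^0$ its lowest eigenvalue. Then

$$E_j-E^0\to\frac{j^2}{2R^2}+\Pi^2R^2. \tag{10}$$

The lower bound follows by testing $H^0$ with $\varphi_j$. The upper bound follows by testing $H_j$ with the ground state of $H^0$, cut off to a fixed annulus around $R$.

We will repeatedly add uniformly bounded perturbations to $H_j-E^0$. Eliminating the excited radial modes by the Schur complement changes the matrix on the ground states by $O(1/\omega)$. By Rouché's theorem, the bounded eigenvalues converge to those of the limiting matrix. In the self-adjoint, semibounded case the rest of the spectrum tends to $+\infty$.

*The profile.* Minimize the scalar energy over fields $f(r)e^{iS\theta}$ of power $N$. Since $N\to0$, the Gagliardo–Nirenberg inequality bounds minimizing sequences. For $\Pi>0$ they are compact. For $\Pi=0$ a minimizer exists because radial $H^1$ embeds compactly in $L^4$ and the infimum is negative and strictly decreasing in $N$.

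Write $f=\sqrt N\varphi>0$ and $\mu=\mu_1$. Comparison with $\varphi_S$ gives

$$\|\nabla\varphi\|_2^2+\|\varphi/r\|_2^2\le C\omega,\qquad \langle\varphi,H_S\varphi\rangle\le E_S+O(\sqrt\omega).$$

The spectral gap then implies $\|\varphi-\varphi_S\|_2\to0$.

The radial inequality $r\varphi^2\le C\|\varphi\|_2\|\varphi'\|_2$ gives $f^2\le C$ for $r\ge R/2$. The inequality $\varphi^2\le C\|\varphi/r\|_2\|\varphi'\|_2$ gives $f^2\le C\sqrt\omega$ everywhere. As $\mu=-mV(R)+O(\omega)$, the equation shows that $\Delta f\ge0$ for $r\le R/2$. So $f$ increases there, and $f^2\le C$ everywhere.

Evaluating the Gaussian integral, we obtain for fixed $j,j'$

$$\int f^2\varphi_j\varphi_{j'}\to\tau:=\frac{N\sqrt\omega}{(2\pi)^{3/2}R}=\frac{\nu}{4R^2},\qquad \mu=E_S-\tau+o(1).$$

The signal is the ground state of $H_{S'}+g_{21}f^2$.

*Symmetric perturbations.* The operator $L_-=H_S-\mu-f^2$ is nonnegative with kernel $f$. The operator $L_+=L_--2f^2$ has one eigenvalue tending to $-2\tau$, with eigenfunction close to $\varphi$, and the rest of its spectrum tends to $+\infty$. Hence $L_+$ is invertible and coercive on $f^\perp$, and

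$$dN/d\mu=2\langle f,L_+^{-1}f\rangle<0 .$$

The linearized flow conserves $\langle a,L_+a\rangle+\langle b,L_-b\rangle$ and $\langle f,a\rangle$. Together these bound the perturbation, apart from a phase drift linear in $z$.

*Azimuthal perturbations.* For $k\ge1$, the pair of angular harmonics $\xi=(w_{S+k},\bar w_{S-k})$ obeys $i\xi_z=\sigma_3M_k\xi$, where $\sigma_3=\operatorname{diag}(1,-1)$ and

$$M_k=\begin{pmatrix}H_{S+k}-\mu-2f^2&-f^2\\-f^2&H_{S-k}-\mu-2f^2\end{pmatrix}.$$

Put $\Omega=S/R^2$ and $e_k=k^2/(2R^2)$. By (10), the limiting matrix of $M_k$ is

$$k\Omega\sigma_3+\begin{pmatrix}e_k-\tau&-\tau\\-\tau&e_k-\tau\end{pmatrix}. \tag{11}$$

So $\sigma_3M_k$ has eigenvalues tending to $k\Omega\pm k\sqrt{k^2-\nu}/(2R^2)$. Taking $k=1$ proves (b).

Let $\nu<1$. The forms of $M_k$ and $\sigma_3$ are both conserved. For $k\le2|S|$, Eq. (11) shows that $M_k-k\Omega\sigma_3$ is positive definite for large $m$. For all $k>2|S|$,

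$$M_k\ge H_{|S|+1}-\mu-3f^2\ge\frac{2|S|+1-\nu}{2R^2}-o(1)>0 .$$

Thus the probe perturbation stays bounded, apart from its phase drift. The signal perturbation obeys a self-adjoint Schrödinger equation with the forcing $2g_{21}\operatorname{Re}(\bar u_1w_1)u_2$, which is bounded in $L^2$. This proves (a).

*Nonlinear stability.* Use $F$ with $\Omega=S/R^2$. Its second variation in sector $k$ is $M_k-k\Omega\sigma_3$, which is positive for each fixed $k$ and large $m$. To handle all large $k$ at once, note that

$$H_j-\Omega j=H^0+\tfrac12(j/r-\Omega r)^2+(\Pi^2-\Omega^2/2)r^2\ \ge\ H^0+M\,\mathbf 1_{\{|r-R|<R/2\}}$$

for any given $M$, once $|j|$ exceeds a number independent of $m$. The right side has lowest eigenvalue $E^0+M+o(1)$. A large fixed $M$ dominates all the bounded terms, so $Q$ is coercive in $L^2$ on $\mathcal T$. Since $|\Omega|<\sqrt2\,\Pi$, it is also coercive in the energy norm, and Lemma 1 applies.

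Finally, by (10), the lowest eigenvalue of $H_s$ in the sector of charge $j$ equals a $j$-independent constant plus $(j-S)^2/(2R^2)+o(1)$. Large $|j|$ are excluded by the last display. So the ground state of $H_s$ is simple and has charge $S$, and Lemma 6 completes the proof of (c). ∎

## V. CONCLUSION

A deep Bessel lattice in a defocusing EIT gas supports nonlinearly stable vector vortex solitons with freely chosen charges. The largest energetically stable charge grows as $m^{1/3}$, and Eq. (7) fixes the boundary for any number of components. The vortex–unipolar pair of [3] extends to an orbitally stable family $(S,0)$. In a focusing gas every charge is linearly stable below the power (9) and unstable above it, so the VK condition alone does not decide stability.

These results concern the lossless envelope equations. They are asymptotic in $m$, and the required depth has not been evaluated, so they do not certify the particular case $m=2$ simulated in [3]. Beyond the boundary of Theorem 2 we prove the loss of energetic stability, which need not imply dynamical instability. For a focusing gas without the parabolic guide, the stability we prove is linear.
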